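\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\mysection}[1]{\section{#1}\setcounter{equation}{0}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\gb{\mathfrak{b}}
\newcommand\bR{\mathbb{R}}
\newcommand\bL{\mathbb{L}}
\newcommand\bW{\mathbb{W}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\itau{(\!(0,\tau]\!]}

\begin{document}

\title[Energy method for SPDEs with growing coefficients]
{On the energy method for divergence form SPDEs with growing
coefficients in $W^{1}_{2}$ spaces}
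\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of N.V. Krylov's theorem on the unique
solvability, in $W^{1}_{2}$ without weights, of uniformly parabolic
divergence form SPDEs whose lower-order coefficients in the
deterministic part may grow linearly. Existence and the estimate come
from Galerkin's method, and uniqueness from one weighted energy
inequality. One assumption of the original existence theorem turns
out to be unnecessary.
\end{abstract}

\maketitle

\mysection{Introduction}

This article deals with uniformly parabolic SPDEs in divergence form
on $\bR^{d}$. The leading coefficients are only bounded and
measurable, and the lower-order coefficients of the deterministic part
can be locally unbounded and can grow at infinity. N.V. Krylov proved
in \cite{Kr} that such equations are nevertheless uniquely solvable in
the ordinary Sobolev space $W^{1}_{2}$. Our goal is to obtain his
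a priori estimate and existence theorem, in full generality, by
elementary means.

The idea can be seen on the operator $\Delta+b^{i}D_{i}$. If $b$ is
Lipschitz continuous and $v$ is smooth with compact support, then
\begin{equation}\label{parts}
2\int_{\bR^{d}}vb^{i}D_{i}v\,dx=-\int_{\bR^{d}}v^{2}D_{i}b^{i}\,dx,
\end{equation}
so that the size of $b$ does not enter the energy inequality. The
assumptions of \cite{Kr} say nothing about derivatives of the
coefficients. However, they imply that $b$ is a Lipschitz function
plus a remainder which the Laplacian absorbs. Hence the energy
inequality holds on {\em test functions\/}, and this is all that
Galerkin's method needs to produce a solution together with its
estimate. What is left is uniqueness, and there we are free to lose
constants and to use a weight. The weight $(1+|x|^{2})^{-1/2}$ does
the job.

The proof in \cite{Kr} goes differently. It removes drifts independent
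of $x$ by an It\^o-Wentzell formula for distribution-valued processes.
Then, following \cite{KP} and \cite{Kr09}, it localizes the equation
by cut-off functions carried by the flow of the mollified drift,
integrates over the starting points of the flow, and patches short
time intervals together. Existence is derived, under an additional
assumption, by truncating the coefficients, appealing to the theory of
equations with bounded coefficients, and modifying a weak limit. None
of these steps is needed below. The technique of \cite{Kr} is extended
to $W^{1}_{p}$ in \cite{Kr_p} and \cite{Kr_KB}, and we know of no other
proof of the theorem. Our argument is confined to $p=2$ and does not
replace those two articles.

The ingredients we use are known. The bounds for the mollified
coefficients and the local H\"older-Sobolev estimate behind Lemma
\ref{lemma split} appear in \cite{Kr09} and \cite{Kr}; we prove them
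again. The use of \eqref{parts} for linearly growing drifts with
bounded divergence is standard for transport and Fokker-Planck
equations (see \cite{DL}, \cite{LL}). Galerkin's method for SPDEs goes
back to \cite{Pa} and \cite{KR}, and weights are the traditional way of
treating growing coefficients (see, for instance, \cite{GK92}).

Among recent articles the closest one is \cite{GK24}, where singular
lower-order coefficients are handled by the energy method. The
operators there act from the energy space into its dual, which
$x^{i}D_{i}$ fails to do on $W^{1}_{2}$. As in \cite{GK24}, we smooth
the solution before applying It\^o's formula and use a random
exponential factor. The It\^o formula proved there could be used in
Section \ref{section unique}. We bypass it by the familiar device of
taking a bounded concave function of the squared norm.

Apart from basic functional analysis and stochastic calculus, we rely
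only on Sobolev's embedding in a ball, It\^o's formula in a single
Hilbert space, and the solvability of finite systems of linear It\^o
equations. Each is stated where it is used.

Sections \ref{section setting} and \ref{section main} contain the
setting and the results. In Section \ref{section tools} we estimate
the operators. Uniqueness is proved in Section \ref{section unique},
and existence with the estimate in Section \ref{section exist}.

\mysection{Setting of the problem}\label{section setting}

We work on a complete probability space $(\Omega,\cF,P)$ with a
filtration $\{\cF_{t},t\geq0\}$ of complete $\sigma$-fields. On it we
are given independent $\{\cF_{t}\}$-Wiener processes $w^{k}_{t}$,
$k=1,2,...$, and a stopping time $\tau\leq\infty$. We write
$D_{i}=\partial/\partial x^{i}$, denote the gradient by $D$, and sum
over repeated indices. The equation under study is
\begin{equation}\label{spde}
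du_{t}=(L_{t}u_{t}-\lambda u_{t}+D_{i}f^{i}_{t}+f^{0}_{t})\,dt
+(\Lambda^{k}_{t}u_{t}+g^{k}_{t})\,dw^{k}_{t},\quad t\leq\tau,
\end{equation}
where $\lambda\geq0$ is a constant and
$$
L_{t}u=D_{i}(a^{ij}_{t}D_{j}u+\gb^{i}_{t}u)+b^{i}_{t}D_{i}u-c_{t}u,
\quad
\Lambda^{k}_{t}u=\sigma^{ik}_{t}D_{i}u+\nu^{k}_{t}u.
$$

The spaces $C^{\infty}_{0}$, $\cL_{p}$, $W^{1}_{2}$ are taken over
$\bR^{d}$. By $(\cdot,\cdot)$ and $\|\cdot\|$ we mean the scalar
product and the norm in $\cL_{2}$, also for $\bR^{d}$- and
$\ell_{2}$-valued functions, and we set
$$
\|u\|_{1}^{2}=\|u\|^{2}+\|Du\|^{2}.
$$
Let $\itau=\{(\omega,t):0<t\leq\tau(\omega),\,t<\infty\}$. Denote by
$\bL_{2}(\tau)$ and $\bW^{1}_{2}(\tau)$ the Hilbert spaces of
predictable functions on $\itau$, with values in $\cL_{2}$ and
$W^{1}_{2}$, respectively, that are square integrable against
$P(d\omega)\,dt$. Functions equal almost everywhere (a.e.) define the
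same element. Throughout the article
$$
f^{0},...,f^{d}\in\bL_{2}(\tau),\quad g=(g^{k})\in\bL_{2}(\tau),
\quad u_{0}\in\cL_{2}(\Omega,\cF_{0},\cL_{2}).
$$
For $u\in W^{1}_{2}$ and $\phi\in C^{\infty}_{0}$ put
$$
\langle L_{t}u,\phi\rangle=(b^{i}_{t}D_{i}u-c_{t}u,\phi)
-(a^{ij}_{t}D_{j}u+\gb^{i}_{t}u,D_{i}\phi),
$$
$$
\langle f_{t},\phi\rangle=(f^{0}_{t},\phi)-(f^{i}_{t},D_{i}\phi),
\quad\langle u,\phi\rangle=(u,\phi).
$$

\begin{definition}\label{def solution}
A distribution-valued function $u_{t}$, given for finite
$t\in[0,\tau]$, is a solution of \eqref{spde} with initial condition
$u_{0}$ if $u\in\bW^{1}_{2}(\tau)$ and, for each
$\phi\in C^{\infty}_{0}$, almost surely for all $t\geq0$
\begin{equation}\label{weak}
\begin{split}
\langle u_{t\wedge\tau},\phi\rangle=(u_{0},\phi)
&+\int_{0}^{t\wedge\tau}
\langle L_{s}u_{s}-\lambda u_{s}+f_{s},\phi\rangle\,ds\\
&+\int_{0}^{t\wedge\tau}
(\Lambda^{k}_{s}u_{s}+g^{k}_{s},\phi)\,dw^{k}_{s}.
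\end{split}
\end{equation}
\end{definition}

This is the notion of solution used in \cite{Kr}. We will see in
Corollary \ref{corollary R} that under our assumptions the integrals
in \eqref{weak} always exist.

\mysection{Main results}\label{section main}

Let $B_{\rho}(x)$ be the open ball of radius $\rho$ centered at $x$,
and let $B_{\rho}=B_{\rho}(0)$.

\begin{assumption}\label{assumption basic}
(i) The coefficients are real valued,
$\cF\otimes\cB([0,\infty)\times\bR^{d})$-measurable, and
$\cF_{t}$-adapted for each $x$. Furthermore, $c\geq0$.

(ii) For some constants $\delta,K>0$, all $(\omega,t,x)$, and all
$\xi\in\bR^{d}$
$$
a^{ij}\xi^{i}\xi^{j}-\tfrac12|\sigma^{i\cdot}\xi^{i}|^{2}_{\ell_{2}}
\geq\delta|\xi|^{2},\quad|a^{ij}|\leq\delta^{-1},\quad
|\nu|_{\ell_{2}}\leq K.
$$

(iii) For every $\omega$ and $T<\infty$ we have
$\int_{0}^{T}m_{t}^{2}\,dt<\infty$, where
$$
m_{t}:=1+\int_{B_{1}}(|\gb_{t}|+|b_{t}|+c_{t})\,dx.
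$$
\end{assumption}

By Fubini's theorem and the completeness of $\cF_{t}$, integrals of
the coefficients with respect to $x$ are measurable adapted processes.
As usual, we identify such a process with a predictable one equal to
it a.e.

Set $q=\max(d,2)$ if $d\ne2$. If $d=2$, fix any $q\in(2,\infty)$; in
that case all constants are also allowed to depend on $q$. The next
assumption involves a number $\gamma\in(0,1]$.

\begin{assumption}[$\gamma$]\label{assumption osc}
There is a constant $\rho_{0}\in(0,1]$ such that, for each of the
functions $h=\gb,b,c$, all $(\omega,t)$, and every ball $B$ of radius
$\rho_{0}$,
$$
\rho_{0}^{-d}\int_{B}\int_{B}|h_{t}(y)-h_{t}(z)|^{q}\,dydz\leq\gamma.
$$
\end{assumption}

\begin{theorem}\label{theorem unique}
There is a $\gamma=\gamma(d,\delta)\in(0,1]$ such that, under
Assumptions \ref{assumption basic} and \ref{assumption osc}
$(\gamma)$, for any $\lambda\geq0$ equation \eqref{spde} has at most
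one solution with initial condition $u_{0}$. More precisely, two
solutions coincide in $\bW^{1}_{2}(\tau)$ and, for each
$\phi\in C^{\infty}_{0}$, the corresponding processes \eqref{weak} are
indistinguishable.
\end{theorem}

\begin{theorem}\label{theorem exist}
There are constants $N_{0},N>0$, depending only on $d$ and $\delta$,
such that, if the assumptions of Theorem \ref{theorem unique} hold and
$$
\lambda\geq\lambda_{0}:=2N_{0}(K^{2}+\rho_{0}^{-2}),
$$
then \eqref{spde} has a solution $u$ with initial condition $u_{0}$,
and
\begin{equation}\label{estimate}
\begin{split}
\|u\sqrt{\lambda+c}\|^{2}_{\bL_{2}(\tau)}
+\|Du\|^{2}_{\bL_{2}(\tau)}
\leq N\Big(&\sum_{i=1}^{d}\|f^{i}\|^{2}_{\bL_{2}(\tau)}
+\|g\|^{2}_{\bL_{2}(\tau)}\\
&+\lambda^{-1}\|f^{0}\|^{2}_{\bL_{2}(\tau)}+E\|u_{0}\|^{2}\Big).
\end{split}
\end{equation}
\end{theorem}

\begin{remark}
By Theorem \ref{theorem unique}, for $\lambda\geq\lambda_{0}$ estimate
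\eqref{estimate} holds for {\em every\/} solution. Thus the two
theorems together contain Theorems 3.1 and 3.2 of \cite{Kr} (numbered
as in the arXiv version). They give slightly more. The constants
$\gamma$ and $N$ are independent of $K$. Also, existence is obtained
without Assumption 3.3 of \cite{Kr}, which requires the integrals of
$|\gb_{t}|+|b_{t}|+c_{t}$ over balls to be locally bounded in $t$.
\end{remark}

\mysection{Estimates of the operators $L$ and $\Lambda^{k}$}
\label{section tools}

Suppose that Assumptions \ref{assumption basic} and
\ref{assumption osc} hold with some $\gamma\in(0,1]$. From now on $N$
stands for constants depending only on $d$ and $\delta$, and $N^{*}$
for constants which may also depend on $K$ and $\rho_{0}$. In the
three lemmas of this section $(\omega,t)$ is fixed and is dropped from
the notation. Observe that Assumption \ref{assumption basic} (ii)
implies $|\sigma^{i\cdot}\xi^{i}|_{\ell_{2}}\leq N|\xi|$.

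Introduce
$$
\psi(x)=(1+|x|^{2})^{-1/2},\quad
\|\phi\|_{V}^{2}=\|D\phi\|^{2}+\|\phi/\psi\|^{2},
$$
and let $V$ be the set of $\phi\in W^{1}_{2}$ with
$\|\phi\|_{V}<\infty$. This is a separable Hilbert space in which
$C^{\infty}_{0}$ is dense (cut off and mollify). Hence its dual
$V^{*}$ consists of distributions, and
$V\subset W^{1}_{2}\subset\cL_{2}\subset V^{*}$. Since
$|D\psi|\leq\psi\leq1$,
\begin{equation}\label{psi}
\|\psi\phi\|_{1}\leq\|\psi\phi\|_{V}\leq2\|\phi\|_{1},
\quad\phi\in W^{1}_{2}.
\end{equation}

Fix an even nonnegative $\zeta\in C^{\infty}_{0}(B_{1/2})$ whose
integral is one, and let $S_{\varepsilon}$ be the convolution with
$\varepsilon^{-d}\zeta(x/\varepsilon)$. For $h=\gb,b,c$ write
$$
h=\bar h+\tilde h,\quad\bar h=S_{\rho_{0}}h.
$$

\begin{lemma}\label{lemma split}
For $h=\gb,b,c$ and $v\in W^{1}_{2}$ we have
\begin{equation}\label{split}
|D\bar h|\leq N\rho_{0}^{-2},\quad
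\|\tilde hv\|\leq N\gamma^{1/q}(\|Dv\|+\rho_{0}^{-1}\|v\|).
\end{equation}
Furthermore, for $\phi\in V$
\begin{equation}\label{growth}
\|\bar h\phi\|+\|h\phi\|\leq N^{*}(\|\phi\|_{1}+m\|\phi/\psi\|).
\end{equation}
\end{lemma}

Proof. Write $\rho=\rho_{0}$, take $x\in\bR^{d}$, and set
$B=B_{\rho}(x)$, $B'=B_{\rho/2}(x)$. Assumption \ref{assumption osc}
implies that $h\in\cL_{q}(B)$. Let $h_{B}$ be the average of $h$ over
$B$ and $H=(h-h_{B})I_{B}$. By Jensen's inequality
$\|H\|_{\cL_{q}}\leq N\gamma^{1/q}$. On $B'$ we have
$\bar h=h_{B}+S_{\rho}H$ and $\tilde h=H-S_{\rho}H$. Since $q\geq d$
and $\rho\leq1$, it follows that
$$
|D\bar h(x)|\leq N\rho^{-1-d/q}\|H\|_{\cL_{q}}\leq N\rho^{-2},
\quad
\|\tilde h\|_{\cL_{q}(B')}\leq2\|H\|_{\cL_{q}}\leq N\gamma^{1/q}.
$$

Define $p\in(2,\infty]$ by $1/p=1/2-1/q$. By the choice of $q$ we have
Sobolev's embedding $W^{1}_{2}(B_{1})\subset\cL_{p}(B_{1})$, which
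after scaling reads
$$
\|v\|_{\cL_{p}(B')}\leq N\rho^{1-d/q}
\big(\|Dv\|_{\cL_{2}(B')}+\rho^{-1}\|v\|_{\cL_{2}(B')}\big).
$$
Here $\rho^{1-d/q}\leq1$, so that by H\"older's inequality
$$
\int_{B_{\rho/2}(x)}|\tilde hv|^{2}\,dy\leq
N\gamma^{2/q}\int_{B_{\rho/2}(x)}(|Dv|^{2}+\rho^{-2}v^{2})\,dy.
$$
Integrating with respect to $x\in\bR^{d}$ and dividing by the volume
of $B_{\rho/2}$, we complete the proof of \eqref{split}. Finally,
$$
|\bar h(x)|\leq|\bar h(0)|+N\rho^{-2}|x|
\leq N\rho^{-d}m+N\rho^{-2}|x|\leq N^{*}m/\psi(x),
$$
which along with \eqref{split} yields \eqref{growth}. The lemma is
proved.

\begin{lemma}\label{lemma bounded}
For $u\in W^{1}_{2}$ and $\phi\in C^{\infty}_{0}$ we have
$\|\Lambda u\|\leq N^{*}\|u\|_{1}$ and
\begin{equation}\label{bounded}
|\langle Lu,\phi\rangle|\leq
N^{*}\|u\|_{1}(\|\phi\|_{1}+m\|\phi/\psi\|).
\end{equation}
In particular, $Lu\in V^{*}$,
$\|Lu\|_{V^{*}}\leq N^{*}m\|u\|_{1}$, and \eqref{bounded} extends to
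all $\phi\in V$.
\end{lemma}

Proof. The first estimate holds since $\sigma$ and $\nu$ are bounded.
To get \eqref{bounded} we integrate by parts in the term containing
$\bar\gb$,
$$
\langle Lu,\phi\rangle=(D_{i}u,(b^{i}+\bar\gb^{i})\phi)
+(u,(D_{i}\bar\gb^{i}-c)\phi)
-(a^{ij}D_{j}u+\tilde\gb^{i}u,D_{i}\phi),
$$
and apply Lemma \ref{lemma split}. The lemma is proved.

The following energy inequality fixes $\gamma$ and $N_{0}$ for the
rest of the article.

\begin{lemma}\label{lemma energy}
There exist $\gamma=\gamma(d,\delta)\in(0,1]$ and
$N_{0}=N_{0}(d,\delta)>0$ such that, under Assumption
\ref{assumption osc} $(\gamma)$, for any $v\in C^{\infty}_{0}$ and any
$\ell_{2}$-valued $G\in\cL_{2}$
\begin{equation}\label{energy}
\begin{split}
2\langle Lv,v\rangle+\|\Lambda v+G\|^{2}\leq
&-\delta\|Dv\|^{2}-2\|v\sqrt c\|^{2}\\
&+N_{0}(K^{2}+\rho_{0}^{-2})\|v\|^{2}+N_{0}\|G\|^{2}.
\end{split}
\end{equation}
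\end{lemma}

Proof. By definition,
$$
2\langle Lv,v\rangle=-2(a^{ij}D_{j}v,D_{i}v)-2\|v\sqrt c\|^{2}
+2((b^{i}-\gb^{i})v,D_{i}v).
$$
According to \eqref{parts} and \eqref{split}, the last term equals
$$
(D_{i}\bar\gb^{i}-D_{i}\bar b^{i},v^{2})
+2((\tilde b^{i}-\tilde\gb^{i})v,D_{i}v)
\leq N_{1}\gamma^{1/q}\|Dv\|^{2}+N\rho_{0}^{-2}\|v\|^{2},
$$
where $N_{1}=N_{1}(d)$. We choose $\gamma$ so that
$N_{1}\gamma^{1/q}\leq\delta/2$. Next, by Young's inequality and
Assumption \ref{assumption basic} (ii),
\begin{align*}
\|\Lambda v+G\|^{2}&\leq\|\sigma^{i\cdot}D_{i}v\|^{2}
+(\delta/2)\|Dv\|^{2}+N\|\nu v+G\|^{2}\\
&\leq2(a^{ij}D_{j}v,D_{i}v)-(3\delta/2)\|Dv\|^{2}
+NK^{2}\|v\|^{2}+N\|G\|^{2}.
\end{align*}
Adding up gives \eqref{energy}, and the lemma is proved.

Lemma \ref{lemma bounded} lets us view \eqref{spde} as an equation in
$V^{*}$. With the data $u_{0},f^{j},g$ fixed, for
$u\in\bW^{1}_{2}(\tau)$ set
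$$
(\cR u)_{t}=u_{0}
+\int_{0}^{t\wedge\tau}(L_{s}u_{s}-\lambda u_{s}+f_{s})\,ds
+\int_{0}^{t\wedge\tau}(\Lambda^{k}_{s}u_{s}+g^{k}_{s})\,dw^{k}_{s},
$$
where the first integral is taken in $V^{*}$ and the second one in
$\cL_{2}$.

\begin{corollary}\label{corollary R}
(i) The process $\cR u$ is well defined, adapted, and continuous in
$V^{*}$. If $u^{l}\to u$ in $\bW^{1}_{2}(\tau)$, then
$(\cR u^{l})_{t}\to(\cR u)_{t}$ in $V^{*}$ uniformly on finite time
intervals in probability.

(ii) Any solution satisfies $u=\cR u$ a.e.\ on $\itau$. Conversely, if
$u\in\bW^{1}_{2}(\tau)$ and $u=\cR u$ a.e.\ on $\itau$, then the
modification $\cR u$ of $u$ is a solution.
\end{corollary}

Proof. By Lemma \ref{lemma bounded} and the Cauchy-Schwarz and Doob
inequalities,
$$
\Big(\int_{0}^{T\wedge\tau}\|L_{s}u_{s}\|_{V^{*}}\,ds\Big)^{2}
\leq N^{*}\int_{0}^{T}m_{s}^{2}\,ds\int_{0}^{\tau}\|u_{s}\|_{1}^{2}\,ds,
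$$
$$
E\sup_{t}\Big\|\int_{0}^{t\wedge\tau}
\Lambda^{k}_{s}u_{s}\,dw^{k}_{s}\Big\|^{2}
\leq N^{*}\|u\|^{2}_{\bW^{1}_{2}(\tau)}.
$$
The terms with $\lambda u$, $f$, and $g$ are estimated in the same
way, and (i) follows.

The right-hand side of \eqref{weak} is
$\langle(\cR u)_{t},\phi\rangle$. Letting $\phi$ run through a
countable subset of $C^{\infty}_{0}$ dense in $V$, we obtain the first
assertion in (ii). The second one holds because $\cR u$ is not
affected by changing $u$ on a null set. The corollary is proved.

\mysection{Proof of Theorem \protect\ref{theorem unique}}
\label{section unique}

First we put the weight into the energy inequality.

\begin{lemma}\label{lemma weight}
There is a constant $\kappa=\kappa(d,\delta,K,\rho_{0})>0$ such that,
for all $(\omega,t)$ and $u\in W^{1}_{2}$,
\begin{equation}\label{weight}
Q_{t}(u):=2\langle L_{t}u,\psi^{2}u\rangle+\|\psi\Lambda_{t}u\|^{2}
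\leq\kappa m_{t}\|\psi u\|^{2}.
\end{equation}
\end{lemma}

Proof. We drop $t$. By \eqref{psi} and Lemma \ref{lemma bounded} both
sides are continuous on $W^{1}_{2}$, so we may assume that
$u\in C^{\infty}_{0}$. Set $v=\psi u$ and $\theta=x\psi^{2}$. Then
$$
|\theta|\leq\psi\leq1,\quad\psi Du=Dv+\theta v,\quad
D(\psi v)=\psi(Dv-\theta v).
$$
Therefore, $\psi\Lambda^{k}u=\Lambda^{k}v+\sigma^{ik}\theta^{i}v$ and
\begin{align*}
\langle Lu,\psi v\rangle=\langle Lv,v\rangle
&+((b^{i}+\gb^{i})\theta^{i}v,v)\\
&+(a^{ij}D_{j}v,\theta^{i}v)
-(a^{ij}\theta^{j}v,D_{i}v-\theta^{i}v).
\end{align*}
By \eqref{growth} with $\phi=\psi v$ and by \eqref{psi}, the last
three terms are at most $N^{*}\|v\|(\|Dv\|+m\|v\|)$ in absolute value.
Now \eqref{energy} with $G^{k}=\sigma^{ik}\theta^{i}v$ gives
$$
Q(u)\leq-\delta\|Dv\|^{2}+N^{*}\|v\|(\|Dv\|+m\|v\|)
\leq N^{*}m\|v\|^{2},
$$
where we used that $m\geq1$. The lemma is proved.

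We need It\^o's formula in the following classical form (see Theorem
4.32 of \cite{DZ}). Let $dz_{t}=F_{t}\,dt+G^{k}_{t}\,dw^{k}_{t}$,
$z_{0}=0$, where $F$ and $G^{k}$ are predictable and $\cL_{2}$-valued
and $\|F_{t}\|+\|G_{t}\|^{2}$ is almost surely locally integrable.
Then
\begin{equation}\label{ito}
\|z_{t}\|^{2}-\int_{0}^{t}\big(2(z_{s},F_{s})+\|G_{s}\|^{2}\big)\,ds
\end{equation}
is a continuous local martingale.

\medskip
{\bf Proof of Theorem \ref{theorem unique}}. By linearity we may
assume that $u_{0}$, $f^{j}$, and $g$ vanish. Let $u$ be a solution
and $v=\psi u$. It suffices to show that $v=0$ a.e.\ on $\itau$, since
then the right-hand side of \eqref{weak} vanishes as well.

{\em Step 1. Smoothing\/}. The operator $S_{\varepsilon}$ is
self-adjoint in $\cL_{2}$, is a contraction in $\cL_{2}$ and in
$W^{1}_{2}$, and is bounded from $\cL_{2}$ to $W^{1}_{2}$. By
\eqref{psi} the formula
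$$
(T_{\varepsilon}F,\phi)=\langle F,\psi S_{\varepsilon}\phi\rangle,
\quad\phi\in\cL_{2},
$$
defines a bounded operator $T_{\varepsilon}:V^{*}\to\cL_{2}$, and
$T_{\varepsilon}F=S_{\varepsilon}(\psi F)$ if $F\in\cL_{2}$. Thus
\eqref{ito} applies to $z_{t}=T_{\varepsilon}(\cR u)_{t}$, and
$z=S_{\varepsilon}v$ a.e.\ on $\itau$ by Corollary \ref{corollary R}.
For $r^{\varepsilon}_{t}=\|z_{t}\|^{2}$ we get
$r^{\varepsilon}_{0}=0$ and
$$
dr^{\varepsilon}_{t}=(Q^{\varepsilon}_{t}
-2\lambda r^{\varepsilon}_{t})\,dt+dM^{\varepsilon}_{t},
\quad t\leq\tau,
$$
where $M^{\varepsilon}$ is a continuous local martingale and
$$
Q^{\varepsilon}_{t}
=2\langle L_{t}u_{t},\psi S_{\varepsilon}^{2}v_{t}\rangle
+\|S_{\varepsilon}(\psi\Lambda_{t}u_{t})\|^{2}.
$$
By \eqref{bounded} and \eqref{psi}, a.e.\ on $\itau$
\begin{equation}\label{dominate}
|Q^{\varepsilon}_{t}|\leq
N^{*}\|u_{t}\|_{1}(\|u_{t}\|_{1}+m_{t}\|S_{\varepsilon}v_{t}\|)
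\leq N^{*}(\|u_{t}\|_{1}^{2}+m_{t}^{2}r^{\varepsilon}_{t}).
\end{equation}
As $\varepsilon\downarrow0$ along a sequence,
$S_{\varepsilon}^{2}v_{t}\to v_{t}$ in $W^{1}_{2}$, and hence
$\psi S_{\varepsilon}^{2}v_{t}\to\psi^{2}u_{t}$ in $V$. Consequently,
a.e.\ on $\itau$
\begin{equation}\label{limit}
Q^{\varepsilon}_{t}\to Q_{t}(u_{t}),\quad
r^{\varepsilon}_{t}\to r_{t}:=\|v_{t}\|^{2}.
\end{equation}

{\em Step 2. Passing to the limit\/}. We do not know that
$m_{t}^{2}r_{t}$ is integrable. For this reason we introduce
$$
\Phi(r)=\frac{r}{1+r},\quad A_{t}=(\kappa+1)\int_{0}^{t}m_{s}^{2}\,ds.
$$
For $r\geq0$ we have $0<\Phi'\leq1$, $\Phi''\leq0$, and
$r\Phi'(r)\leq\Phi(r)\leq1$. By the one-dimensional It\^o formula, in
which we discard the nonpositive terms with $\Phi''$ and $\lambda$,
\begin{equation}\label{concave}
0\leq e^{-A_{t\wedge\tau}}\Phi(r^{\varepsilon}_{t\wedge\tau})
\leq\int_{0}^{t\wedge\tau}J^{\varepsilon}_{s}\,ds
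+\hat M^{\varepsilon}_{t},
\end{equation}
where $\hat M^{\varepsilon}$ is a continuous local martingale starting
at zero and
$$
J^{\varepsilon}_{s}=e^{-A_{s}}\big[\Phi'(r^{\varepsilon}_{s})
Q^{\varepsilon}_{s}-(\kappa+1)m_{s}^{2}\Phi(r^{\varepsilon}_{s})\big].
$$
Owing to \eqref{dominate},
$$
|J^{\varepsilon}_{s}|\leq
N^{*}(\|u_{s}\|_{1}^{2}+m_{s}^{2}e^{-A_{s}}).
$$
This bound is independent of $\varepsilon$ and is integrable over
$\itau$, because $\int_{0}^{\infty}m_{s}^{2}e^{-A_{s}}\,ds\leq1$. By
taking expectations in \eqref{concave} along a localizing sequence, we
find that $E\int_{0}^{\tau}J^{\varepsilon}_{s}\,ds\geq0$. Now let
$\varepsilon\downarrow0$. The dominated convergence theorem,
\eqref{limit}, \eqref{weight}, and the inequality $m\geq1$ yield
\begin{align*}
0&\leq E\int_{0}^{\tau}e^{-A_{s}}\big[\kappa m_{s}r_{s}\Phi'(r_{s})
-(\kappa+1)m_{s}^{2}\Phi(r_{s})\big]\,ds\\
&\leq-E\int_{0}^{\tau}e^{-A_{s}}\Phi(r_{s})\,ds.
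\end{align*}
Hence $r=0$ a.e.\ on $\itau$. The theorem is proved.

\mysection{Proof of Theorem \protect\ref{theorem exist}}
\label{section exist}

Let $\lambda\geq\lambda_{0}$ and set
$$
F_{t}=\frac{2}{\delta}\sum_{i=1}^{d}\|f^{i}_{t}\|^{2}
+\frac{2}{\lambda}\|f^{0}_{t}\|^{2}+N_{0}\|g_{t}\|^{2}.
$$
We combine \eqref{energy} with
$N_{0}(K^{2}+\rho_{0}^{-2})\leq\lambda/2$ and
$$
2\langle f_{t},v\rangle\leq\frac{\delta}{2}\|Dv\|^{2}
+\frac{\lambda}{2}\|v\|^{2}
+\frac{2}{\delta}\sum_{i=1}^{d}\|f^{i}_{t}\|^{2}
+\frac{2}{\lambda}\|f^{0}_{t}\|^{2}.
$$
This shows that, a.e.\ on $\itau$, for all $v\in C^{\infty}_{0}$
\begin{equation}\label{coercive}
\begin{split}
2\langle L_{t}v-\lambda v+f_{t},v\rangle
&+\|\Lambda_{t}v+g_{t}\|^{2}\\
&\leq F_{t}-(\delta/2)\|Dv\|^{2}-\|v\sqrt{\lambda+c_{t}}\|^{2}.
\end{split}
\end{equation}

By the Gram-Schmidt procedure choose
$e_{1},e_{2},...\in C^{\infty}_{0}$ which are orthonormal in $\cL_{2}$
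and whose linear span is dense in $V$. Let $\cC_{n}$ be the set of
$u\in\bW^{1}_{2}(\tau)$ such that
\begin{equation}\label{Ca}
(\delta/2)\|Du\|^{2}_{\bL_{2}(\tau)}
+\|u\sqrt{\lambda+c}\|^{2}_{\bL_{2}(\tau)}
\leq E\|u_{0}\|^{2}+E\int_{0}^{\tau}F_{t}\,dt,
\end{equation}
\begin{equation}\label{Cb}
\langle u-\cR u,e_{j}\rangle=0\quad\text{a.e.\ on }\itau,
\quad j=1,...,n.
\end{equation}

\begin{lemma}\label{lemma galerkin}
Each $\cC_{n}$ is a nonempty, bounded, closed, and convex subset of
$\bW^{1}_{2}(\tau)$.
\end{lemma}

Proof. The set is bounded since $\lambda>0$, and it is convex since
$\cR$ is affine. If $u^{l}\in\cC_{n}$ and $u^{l}\to u$ in
$\bW^{1}_{2}(\tau)$, then by Corollary \ref{corollary R}, along a
subsequence, $u^{l}_{t}\to u_{t}$ in $W^{1}_{2}$ and
$(\cR u^{l})_{t}\to(\cR u)_{t}$ in $V^{*}$ a.e.\ on $\itau$. Hence $u$
satisfies \eqref{Cb} and, by Fatou's lemma, \eqref{Ca}. Thus $\cC_{n}$
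is closed.

We look for an element of $\cC_{n}$ in the form
$v_{t}=\sum_{j\leq n}y^{j}_{t}e_{j}$, where $y^{j}_{0}=(u_{0},e_{j})$
and
\begin{equation}\label{system}
dy^{j}_{t}=I_{t\leq\tau}
\langle L_{t}v_{t}-\lambda v_{t}+f_{t},e_{j}\rangle\,dt
+I_{t\leq\tau}(\Lambda^{k}_{t}v_{t}+g^{k}_{t},e_{j})\,dw^{k}_{t}.
\end{equation}
This is a linear It\^o system in $\bR^{n}$ with square integrable
initial value and free terms. By Lemma \ref{lemma bounded} its drift
and its ($\ell_{2}$-valued) diffusion are Lipschitz in $y$ with
constants $Cm_{t}$ and $C$, respectively, where $C$ is nonrandom. As
is well known, such a system has a continuous adapted solution on
$[0,\infty)$. (For large $\mu$ It\^o's formula shows that the Picard
map is a contraction in the norm whose square is
$E\int_{0}^{\infty}e^{-\mu A_{t}}|y_{t}|^{2}\,dA_{t}$, with $A_{t}$
from Section \ref{section unique}.)

Observe that $\|v_{t}\|^{2}=|y_{t}|^{2}$ and
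$v_{t}\in C^{\infty}_{0}$. By It\^o's formula in $\bR^{n}$, Bessel's
inequality, and \eqref{coercive},
\begin{align*}
\|v_{t\wedge\tau}\|^{2}
+\int_{0}^{t\wedge\tau}\big((\delta/2)\|Dv_{s}\|^{2}
&+\|v_{s}\sqrt{\lambda+c_{s}}\|^{2}\big)\,ds\\
&\leq\|u_{0}\|^{2}+\int_{0}^{\tau}F_{s}\,ds+M_{t},
\end{align*}
where $M$ is a continuous local martingale starting at zero. We take
expectations along a localizing sequence and use the monotone
convergence theorem. This gives \eqref{Ca} for $v$ and, in particular,
$v\in\bW^{1}_{2}(\tau)$. Then \eqref{Cb} for $v$ is the integral form
of \eqref{system}. The lemma is proved.

\medskip
{\bf Proof of Theorem \ref{theorem exist}}. The sets $\cC_{n}$
decrease. By Lemma \ref{lemma galerkin} they are nonempty and weakly
compact in the Hilbert space $\bW^{1}_{2}(\tau)$. Therefore, they have
a common element $u$. Since the span of the $e_{j}$ is dense in $V$,
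\eqref{Cb} implies that $u=\cR u$ a.e.\ on $\itau$. By Corollary
\ref{corollary R} a modification of $u$ is a solution of \eqref{spde}
with initial condition $u_{0}$, and \eqref{Ca} gives \eqref{estimate}
with $N=N(d,\delta)$. The theorem is proved.

\end{document}
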